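\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{main}{Main Theorem}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\rs}{\mathbin{\upharpoonright}}

\title[Souslin trees from $\square(\lambda^+)$ and $2^\lambda=\lambda^+$]
{A short construction of Souslin trees\\ from $\square(\lambda^+)$ and $2^\lambda=\lambda^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rinot proved that if $\mathfrak b<2^{\aleph_n}=\aleph_{n+1}$ and
$\square(\aleph_{n+1})$ holds, then there is an $\aleph_{n+1}$-Souslin tree,
and that stationary reflection then gives a uniformly coherent one.
We give a short, self-contained proof of both assertions. It needs no diamond
sequence, no club guessing and no auxiliary ideal. It also removes the
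hypothesis on $\mathfrak b$: for every uncountable cardinal $\lambda$, if
$\square(\lambda^+)$ holds and $2^\lambda=\lambda^+$, then there is a
$\lambda^+$-Souslin tree. This answers a question of Rinot.
\end{abstract}

\maketitle

\section{Introduction}

Write $E^\kappa_\theta=\{\alpha<\kappa:\cf(\alpha)=\theta\}$. A stationary set
$S\subseteq\kappa$ \emph{reflects} if $S\cap\delta$ is stationary in $\delta$
for some $\delta<\kappa$ of uncountable cofinality. The main theorem of
\cite{J} is the following.

\begin{thma}[Rinot]
Suppose that $n<\omega$, $\mathfrak b<2^{\aleph_n}=\aleph_{n+1}$, and
$\square(\aleph_{n+1})$ holds. Then there is an $\aleph_{n+1}$-Souslin tree.
If every stationary subset of $E^{\aleph_{n+1}}_\omega$ reflects, then there
is a uniformly coherent $\aleph_{n+1}$-Souslin tree.
\end{thma}

\subsection*{Previous results}
Constructions of higher Souslin trees from square and diamond go back to
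Jensen \cite{Jensen}. Rinot \cite{GCH} showed that $\square(\lambda^+)$ and
$2^\lambda=\lambda^+$ yield a $\lambda^+$-Souslin tree when
$\lambda^{\aleph_0}=\lambda$ or $\lambda\ge\beth_\omega$. Under GCH this covers
all uncountable $\lambda$. Theorem~A and the other results of \cite[\S5]{J}
add further cases. Whether all uncountable $\lambda$ can be covered is left
open in \cite[\S6]{J}. In particular, Question~6.2 there asks whether
$\square(\aleph_2)$ and $2^{\aleph_1}=\aleph_2$ are consistent with the
nonexistence of $\aleph_2$-Souslin trees.

The only earlier proof of Theorem~A that I know is the original one. With
$\kappa=\aleph_{n+1}$, it has these steps.
\begin{enumerate}
\item[(i)] Meeting numbers and almost disjoint families are used to show that
$E^\kappa_\omega$ belongs to an ideal $J_\omega[\kappa]$ \cite{J}.
\item[(ii)] Shelah's theorem \cite{Shelah} gives $\diamondsuit(\kappa)$.
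\item[(iii)] The square sequence is modified so that it guesses clubs
\cite{GCH}.
\item[(iv)] These are combined to give the proxy principle $\boxtimes^-(S)$
\cite{GCH,J}.
\item[(v)] Under reflection, a stronger proxy principle is derived \cite{LHR}.
\item[(vi)] The trees are built from the proxy principles \cite{BR1,BR2}.
\end{enumerate}

\subsection*{What is new}
We replace (i)--(iv) by two short lemmas about an arbitrary, unmodified square
sequence. We then build the trees directly, so that (v) and (vi) need not be
quoted either. The only outside facts used are Fodor's lemma, basic properties
of clubs, and elementary cardinal arithmetic. The results of \cite{J} on the
structure of the ideals $J[\kappa]$ and $J_\omega[\kappa]$ are neither used nor
reproved. The argument proves more than Theorem~A.

\begin{main}
Let $\lambda$ be an uncountable cardinal such that $2^\lambda=\lambda^+$ and
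$\square(\lambda^+)$ holds.
\begin{enumerate}
\item There is a $\lambda^+$-Souslin tree.
\item Suppose that $\theta<\lambda$ is an infinite regular cardinal other than
$\cf(\lambda)$, and that $S\subseteq E^{\lambda^+}_\theta$ is a stationary set
all of whose stationary subsets reflect. Then there is a uniformly coherent
$\lambda^+$-Souslin tree.
\end{enumerate}
\end{main}

Since $\mathfrak b\ge\aleph_1$, the hypothesis of Theorem~A implies $n\ge1$.
So Theorem~A follows by taking $\lambda=\aleph_n$, $\theta=\omega$ and
$S=E^{\lambda^+}_\omega$.

Part (1) also answers \cite[Question~6.2]{J} in the negative. The route through
$J_\omega[\aleph_2]$ cannot do so, because that ideal contains no stationary
set when $\mathfrak b>\aleph_1$ \cite[Theorem~B]{J}. Todor\v{c}evi\'c
\cite[1.10]{Tod} showed that $\square(\kappa)$ holds whenever a regular
uncountable $\kappa$ is not weakly compact in $L$. Hence \emph{if
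$2^{\aleph_1}=\aleph_2$ and there is no $\aleph_2$-Souslin tree, then
$\aleph_2$ is weakly compact in $L$}.

\subsection*{Sources of the ideas}
The new ingredient is Lemma~\ref{guess}. Its strategy, in which each failed
attempt at guessing is used to improve the next attempt, comes from Shelah's
proof of diamond \cite{Shelah}. We run it separately in each gap of the square
sequence, with the rule ``follow the first candidate not yet refuted''. That
rule is Gold's identification by enumeration \cite{Gold}; see also Hardin and
Taylor \cite{HT}. Lemma~\ref{long} is a form of the known fact that square
sequences are amenable \cite{BRdist}. The trees are built by the method of
canonical branches, following Jensen \cite{Jensen} and Brodsky and Rinot
\cite{BR1,BR2}. The use of reflection adapts an idea of Lambie-Hanson and Rinot
\cite[Theorem~3.11]{LHR}.

\section{Guessing in the gaps of a square sequence}

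From now on $\lambda$ is uncountable and $\kappa=\lambda^+=2^\lambda$. Fix an
infinite regular $\theta<\lambda$ with $\theta\ne\cf(\lambda)$, and a
stationary $S\subseteq E^\kappa_\theta$. For part (2) these are given. For part
(1), take $\theta=\omega$ if $\cf(\lambda)>\omega$ and $\theta=\omega_1$
otherwise, and let $S=E^\kappa_\theta$.

Limit ordinals are nonzero, and
$\acc(C)=\{\delta\in C:\sup(C\cap\delta)=\delta>0\}$. Fix a
$\square(\kappa)$-sequence
$\langle C_\alpha:\alpha<\kappa\text{ limit}\rangle$. This means that:
\begin{itemize}
\item $C_\alpha$ is a club in $\alpha$;
\item $C_\delta=C_\alpha\cap\delta$ whenever $\delta\in\acc(C_\alpha)$;
\item there is no \emph{thread}, that is, no club $C\subseteq\kappa$ such that
$C\cap\delta=C_\delta$ for all $\delta\in\acc(C)$.
\end{itemize}
As usual, we may assume that $0\in C_\alpha$ for all $\alpha$.

A \emph{gap} of $C_\alpha$ is a pair $(\beta,\gamma)$ of consecutive elements
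$\beta<\gamma$ of $C_\alpha$. A property holds for \emph{cofinally many} gaps
of $C_\alpha$ if it holds for gaps with $\beta$ arbitrarily large below
$\alpha$.

\begin{lemma}\label{long}
Let $f:\kappa\to\kappa$. For club many $\alpha<\kappa$, cofinally many gaps
$(\beta,\gamma)$ of $C_\alpha$ satisfy $f(\beta)<\gamma$.
\end{lemma}

\begin{proof}
Suppose not. By Fodor's lemma there are $\varepsilon<\kappa$ and a stationary
set $X$ such that, for all $\alpha\in X$, we have $\varepsilon\in C_\alpha$ and
every gap $(\beta,\gamma)$ of $C_\alpha$ with $\beta\ge\varepsilon$ satisfies
$\gamma\le f(\beta)$. Let $D$ be the club of limit ordinals
$\delta>\varepsilon$ that are closed under $f$.

If $\delta\in D$ and $\delta<\alpha\in X$, then $\delta\in\acc(C_\alpha)$.
Otherwise $C_\alpha$ would have a gap $(\beta,\gamma)$ with
$\varepsilon\le\beta<\delta\le\gamma$, and then $f(\beta)<\delta\le\gamma$.
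Hence $C_\delta=C_\alpha\cap\delta$. As $X$ is unbounded, it follows that
$C_\delta=C_{\delta'}\cap\delta$ for all $\delta<\delta'$ in $D$. So
$\bigcup_{\delta\in D}C_\delta$ is a thread, a contradiction.
\end{proof}

Let $H$ be the collection of sets of hereditary cardinality less than $\kappa$.
Then $H\subseteq V_\kappa$, and $|H|=|{}^\lambda H|=\kappa$ because
$2^\lambda=\kappa$. A \emph{predictor} is a function $F$ that assigns an
element $F(\beta,\gamma)$ of $H$ to each pair $\beta<\gamma<\kappa$. We say
that $F$ \emph{guesses} a function $g:\kappa\to H$ \emph{at} $\alpha$ if
\[
F(\beta,\gamma)=g(\beta)\in V_\gamma
\quad\text{for cofinally many gaps $(\beta,\gamma)$ of $C_\alpha$.}
\]

\begin{lemma}\label{guess}
There is a predictor that guesses every $g:\kappa\to H$ at stationarily many
$\alpha\in S$.
\end{lemma}

\begin{proof}
Enumerate ${}^\lambda H$ as $\langle s_\xi:\xi<\kappa\rangle$. For
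$0<\gamma<\kappa$, list the set $\{s_\xi:\xi<\gamma\}$ as
$\langle s^\gamma_j:j<\lambda\rangle$, with repetitions allowed.

Suppose that the lemma fails. By recursion on $i<\lambda$ we define a predictor
$F_i$, a function $g_i:\kappa\to H$, and a club $D_i\subseteq\kappa$. At stage
$i$, given $\beta<\gamma$, select the least $j<\lambda$ such that
\[
s^\gamma_j(k)=g_k(\beta)\quad\text{for all }k<i,
\]
and put $F_i(\beta,\gamma)=s^\gamma_j(i)$. If there is no such $j$, put
$F_i(\beta,\gamma)=\emptyset$. Then use the failure of the lemma to choose
$g_i$ and $D_i$ such that $F_i$ guesses $g_i$ at no point of $S\cap D_i$.

After the recursion, let
$u_\beta=\langle g_i(\beta):i<\lambda\rangle\in{}^\lambda H$. Call $i<\lambda$
an \emph{error} for $(\beta,\gamma)$ if $F_i(\beta,\gamma)\ne g_i(\beta)$. The
key observation is that
\begin{equation}\label{errors}
\text{if $u_\beta=s^\gamma_j$, then $(\beta,\gamma)$ has at most $|j|$ errors.}
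\end{equation}
Indeed, $j$ is eligible at every stage, so the selected index is always at most
$j$. An index selected at an error is different from $j$, and is not eligible
at any later stage. So distinct errors select distinct indices below $j$.

For each $\beta<\kappa$, choose $f(\beta)<\kappa$ so large that
$u_\beta\in\{s_\xi:\xi<f(\beta)\}$ and $g_i(\beta)\in V_{f(\beta)}$ for all
$i<\lambda$. By Lemma~\ref{long}, there are
$\alpha\in S\cap\bigcap_{i<\lambda}D_i$ and an increasing cofinal sequence
$\langle(\beta_\nu,\gamma_\nu):\nu<\theta\rangle$ of gaps of $C_\alpha$ with
$f(\beta_\nu)<\gamma_\nu$. Pick $j_\nu<\lambda$ such that
$u_{\beta_\nu}=s^{\gamma_\nu}_{j_\nu}$.

We may assume that all the $j_\nu$ lie below one ordinal $\mu<\lambda$. This is
automatic if $\theta<\cf(\lambda)$. If $\theta>\cf(\lambda)$, it holds on a
cofinal subsequence because $\theta$ is regular. By \eqref{errors}, our gaps
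together have at most $\theta\cdot|\mu|<\lambda$ errors. So some $i<\lambda$ is
an error for none of them. Then $F_i$ guesses $g_i$ at $\alpha\in S\cap D_i$, a
contradiction.
\end{proof}

\section{The trees}

Our trees are sets $T\subseteq{}^{<\kappa}2$ that are closed under initial
segments and ordered by inclusion. The levels are
$T_\alpha=T\cap{}^\alpha2$. Such a tree is \emph{$\kappa$-Souslin} if it has
height $\kappa$ and has no chain or antichain of size $\kappa$. For
$x,y\in{}^\alpha2$, write $x=^*y$ if $x$ and $y$ differ at only finitely many
places. The tree is \emph{uniformly coherent} if $x=^*y$ for any two nodes on
the same level, and $x\cup(y\rs[\beta,\alpha))\in T$ whenever $\beta<\alpha$,
$x\in T_\beta$ and $y\in T_\alpha$. Both conditions hold if each level
$T_\alpha$ is an entire $=^*$-class of ${}^\alpha2$.

\subsection*{Construction}
Fix a predictor $F$ as in Lemma~\ref{guess}. The construction has two versions,
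I and II, for parts (1) and (2) of the Main Theorem. They differ only at limit
levels. We define $T_\alpha\subseteq{}^\alpha2$ by recursion on $\alpha<\kappa$
so that:
\begin{enumerate}
\item[(a)] $0<|T_\alpha|\le\lambda$;
\item[(b)] $\{t\rs\beta:t\in T_\alpha\}=T_\beta$ for all $\beta<\alpha$;
\item[(c)] in version II, $T_\alpha$ is an $=^*$-class.
\end{enumerate}

As soon as a level $T_\gamma$ has been defined, we fix, for each $\beta<\gamma$
and $x\in T_\beta$, an extension $e(x,\gamma)\in T_\gamma$ of $x$. By (b), we
can do so subject to the following rule:
\begin{quote}
if $F(\beta,\gamma)$ is a function that maps $x$ to a node
$y\in\bigcup_{\delta<\gamma}T_\delta$ with $x\subseteq y$, then
$y\subseteq e(x,\gamma)$.
\end{quote}

Let $T_0=\{\emptyset\}$ and
$T_{\alpha+1}=\{x^\frown\langle i\rangle:x\in T_\alpha,\ i<2\}$.

Now let $\alpha$ be a limit ordinal. In version I, the \emph{starting nodes}
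for $\alpha$ are the members of $\bigcup_{\beta\in C_\alpha}T_\beta$. In
version II, the only starting node is $\emptyset$. From a starting node $x$ we
climb along $C_\alpha$, defining an increasing sequence of nodes
$x_\delta\in T_\delta$ for $\delta\in C_\alpha\setminus\dom(x)$:
\begin{itemize}
\item $x_{\dom(x)}=x$;
\item $x_\gamma=e(x_\beta,\gamma)$ if $(\beta,\gamma)$ is a gap of $C_\alpha$
with $\beta\ge\dom(x)$;
\item $x_\delta$ is the union of the earlier nodes if
$\dom(x)<\delta\in\acc(C_\alpha)$.
\end{itemize}
Let $b^\alpha_x\in{}^\alpha2$ be the union of this sequence.

We must check that the third clause gives a member of $T_\delta$. Since
$C_\delta=C_\alpha\cap\delta$, the node $x$ is also a starting node for
$\delta$, and the climb so far is exactly the one that defined $b^\delta_x$.
So $x_\delta=b^\delta_x$, which was put into $T_\delta$ at stage $\delta$ by
the definition below. This also shows that
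\begin{equation}\label{cohere}
b^\alpha_x\rs\delta=b^\delta_x
\quad\text{whenever }\dom(x)<\delta\in\acc(C_\alpha).
\end{equation}
Define
\[
T_\alpha=
\begin{cases}
\{b^\alpha_x: x\text{ is a starting node for }\alpha\}&\text{in version I},\\
\{t\in{}^\alpha2: t=^*b^\alpha_\emptyset\}&\text{in version II}.
\end{cases}
\]

Conditions (a) and (c) are clear. For (b), note first that all proper initial
segments of each $b^\alpha_x$ are nodes. In version I, every node below level
$\alpha$ extends to a starting node $x$, and hence to $b^\alpha_x$. In version
II, the restrictions to $\beta$ of the members of $T_\alpha$ form the
$=^*$-class of $b^\alpha_\emptyset\rs\beta$, which is $T_\beta$ by (c). This
completes the construction of $T=\bigcup_{\alpha<\kappa}T_\alpha$.

\begin{lemma}\label{follow}
In either version, let $h:T\to T$ satisfy $t\subseteq h(t)$ for all $t\in T$.
There is a stationary $S_h\subseteq S$ such that, for every $\alpha\in S_h$ and
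every starting node $x$ for $\alpha$,
\[
h(b^\alpha_x\rs\beta)\subseteq b^\alpha_x
\quad\text{for cofinally many }\beta<\alpha.
\]
\end{lemma}

\begin{proof}
Let $g(\beta)=h\rs T_\beta$, which lies in $H$ by (a). Let $S_h$ be the set of
$\alpha\in S$ at which $F$ guesses $g$. Given $\alpha\in S_h$ and
$b=b^\alpha_x$, take any of the cofinally many gaps $(\beta,\gamma)$ of
$C_\alpha$ with $\beta\ge\dom(x)$ and
$F(\beta,\gamma)=h\rs T_\beta\in V_\gamma$. The node $h(b\rs\beta)$ lies in
$V_\gamma$, so its length is less than $\gamma$. The rule for $e$ now gives
$h(b\rs\beta)\subseteq e(b\rs\beta,\gamma)=b\rs\gamma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Every node of $T$ has two immediate successors, so a chain of size $\kappa$
would yield an antichain of size $\kappa$. It therefore suffices to bound the
size of a maximal antichain $A\subseteq T$. Let
\[
U=\{t\in T: a\subseteq t\text{ for some }a\in A\}.
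\]
This set is closed upwards, and every node has an extension in it. We show that
$T_\alpha\subseteq U$ for some $\alpha<\kappa$. Then no member of $A$ lies above
level $\alpha$, so $|A|\le\lambda$.

\smallskip
(1) Use version I. For each $t\in T$, let $h(t)$ be an extension of $t$ in $U$.
By Lemma~\ref{follow}, $T_\alpha\subseteq U$ for every $\alpha\in S_h$.

\smallskip
(2) Use version II, in which $T$ is uniformly coherent by (c). Write $b^\alpha$
for $b^\alpha_\emptyset$. Enumerate the finite subsets of $\kappa$ as
$\langle p_\xi:\xi<\kappa\rangle$. Let $t+p$ be the result of flipping the
values of $t$ on $p\cap\dom(t)$. By (c), each map $t\mapsto t+p_\xi$ is an
automorphism of $T$, and it is its own inverse.

Suppose that no level is contained in $U$. Then by (c) we may define, for every
$t\in T$,
\[
r(t)=\min\{\xi<\kappa: t+p_\xi\notin U\}.
\]
As $U$ is closed upwards, $t\subseteq t'$ implies $r(t)\le r(t')$. Moreover,
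every $t$ has an extension $h(t)$ with $r(h(t))>r(t)$: extend $t+p_{r(t)}$ to
some $y\in U$, and put $h(t)=y+p_{r(t)}$.

For club many $\alpha$, every finite subset of $\alpha$ is $p_\xi$ for some
$\xi<\alpha$, and so $r(b^\alpha)<\alpha$. By Fodor's lemma,
$\alpha\mapsto r(b^\alpha)$ is constant on a stationary set $S'\subseteq S_h$.
By hypothesis, $S'$ reflects at some $\delta$ of uncountable cofinality. Since
$\acc(C_\delta)$ is a club in $\delta$, we can pick $\alpha<\alpha'$ in
$S'\cap\acc(C_\delta)$. By \eqref{cohere}, both $b^\alpha$ and $b^{\alpha'}$
are initial segments of $b^\delta$. Since $\alpha'\in S_h$, there is
$\beta\in[\alpha,\alpha')$ with $h(b^{\alpha'}\rs\beta)\subseteq b^{\alpha'}$.
Hence
\[
r(b^\alpha)\le r(b^{\alpha'}\rs\beta)
<r\bigl(h(b^{\alpha'}\rs\beta)\bigr)\le r(b^{\alpha'}),
\]
contrary to the choice of $S'$.
\end{proof}

\section{A supplement: the proxy principle}

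The proof above avoids proxy principles, but Lemma~\ref{guess} also gives the
one used in \cite{J}. The principle $\boxtimes^-(S)$ of \cite{BR1} asserts that
there are clubs $C'_\alpha\subseteq\alpha$, for limit $\alpha<\kappa$, with two
properties. First, $C'_\delta=C'_\alpha\cap\delta$ whenever
$\delta\in\acc(C'_\alpha)$. Second, for every cofinal $B\subseteq\kappa$ there
is $\alpha\in S$ such that $B\cap C'_\alpha\setminus\acc(C'_\alpha)$ is cofinal
in $\alpha$.

\begin{prop}
Suppose that $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and
$\square(\lambda^+)$ holds. Then $\boxtimes^-(S)$ holds for every infinite
regular $\theta<\lambda$ other than $\cf(\lambda)$ and every stationary
$S\subseteq E^{\lambda^+}_\theta$.
\end{prop}

\begin{proof}
Take $F$ from Lemma~\ref{guess}. Form $C'_\alpha$ by adding to $C_\alpha$, for
each of its gaps $(\beta,\gamma)$, the value $F(\beta,\gamma)$ if this is an
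ordinal strictly between $\beta$ and $\gamma$. At most one point is added to
each gap, and it depends only on the gap. So $C'_\alpha$ is a club with
$\acc(C'_\alpha)=\acc(C_\alpha)$, and the first property holds. For the second,
take $\alpha\in S$ at which $F$ guesses the function
$\beta\mapsto\min(B\setminus(\beta+1))$.
\end{proof}

\end{document}
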